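\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mf}{\mathfrak}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
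\numberwithin{equation}{section}

\title{A short proof of inversion of adjunction for $F$-signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an $F$-finite normal local domain and $D$ a prime divisor such that $(R,\Delta+D)$ is log $\Q$-Gorenstein. For $\Q$-Cartier $D$, a theorem of Taylor identifies the left derivative of $s(R,\Delta+tD)$ at $t=1$ with $-s(\OD,\Diff_D(\Delta))$. We deduce this from one telescoping estimate, obtained by choosing a basis for $F_*R$ at the generic point of $D$. The argument treats all indices at once. It also gives a quadratic error term and does not need $D$ to be $\Q$-Cartier.
\end{abstract}

\maketitle

\section{Introduction}

Inversion of adjunction recovers information about the singularities of a space from those of a divisor on it. For strong $F$-regularity, statements of this kind are due to Schwede \cite{Sch09} and Das \cite{Das15}, among others. Taylor \cite{Tay19} found a numerical version: as $t$ increases to $1$, the $F$-signature $s(R,\Delta+tD)$ tends to zero at a rate equal to the $F$-signature of $D$ equipped with the different. This note gives a short proof of that theorem, in a somewhat stronger form.

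\begin{theorem}\label{thm:main}
Let $R$ be a Noetherian, $F$-finite, normal local domain of characteristic $p>0$. Let $\Delta$ be an effective $\Q$-divisor and $D$ a prime divisor which is not a component of $\Delta$. Assume that $K_R+\Delta+D$ is $\Q$-Cartier. Then there is a constant $C$ such that
\[
  \big|\,s(R,\Delta+tD)-(1-t)\,s(\OD,\Diff_D(\Delta))\,\big|\le C(1-t)^2
  \qquad\text{for all } t\in[0,1].
\]
In particular,
\[
  \frac{\partial_-}{\partial t}\bigg|_{t=1}s(R,\Delta+tD)=-s(\OD,\Diff_D(\Delta)).
\]
\end{theorem}

When $D$ is not normal, $s(\OD,\Diff_D(\Delta))$ is understood to be $0$. Remark \ref{rmk:nonnormal} shows that computing on the normalization gives the same value.

For $\Q$-Cartier $D$, the derivative formula is \cite[Theorem 1.1]{Tay19}. Whether that hypothesis can be dropped is asked in \cite[Remark 5.5]{Tay19}, and Theorem \ref{thm:main} shows that it can. The case of a regular ring with $\Delta=0$ goes back to Blickle, Schwede, and Tucker \cite[Theorem 4.6]{BST13}. The parallel formula for normalized volume is due to Li, Liu, and Xu \cite[Proposition 6.8]{LLX20}.

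The only earlier proof of the general formula that we know is Taylor's, which has three stages. For Cartier $D$ and index prime to $p$, two inequalities are proved separately, using convexity of the $F$-signature function and its expression through Hilbert--Kunz multiplicities. A cyclic cover, together with transformation rules for the $F$-signature and the different, extends this to $\Q$-Cartier $D$. Finally, a perturbation of $\Delta$ and an exchange of a limit with the derivative remove the condition on the index. We use none of these tools. Beyond the definitions and elementary commutative algebra, we rely only on Kunz's basic facts about $F$-finite rings and on duality for finite maps.

Here is the idea. Put $q=p^e$, and let $f_e$ be the piecewise linear function whose value at $i/q$ is the normalized $e$-th splitting number of $R\subseteq R(\lceil(q-1)\Delta\rceil+iD)$. The functions $f_e$ approximate $s(R,\Delta+tD)$. The slope of the last segment of $f_e$ counts splittings compatible with $D$, so these slopes tend to $-s(\OD,\Diff_D(\Delta))$. Since $R$ is a discrete valuation ring at the generic point of $D$, one can compare $f_{e+1}$ with $f_e$ there, and the outcome is
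\[
  |f_{e+1}(t)-f_e(t)|\le \frac{C(1-t)}{q}.
\]
Because of the factor $1-t$, the slopes at $t=1$ converge to the slope of the limit.

Comparing $F_*R$ with a free module and summing a geometric series is the method of Monsky \cite{Mon83} and Tucker \cite{Tuc12}. Our use of it is closest to that of Polstra and Tucker \cite[Section 3]{PT18}. What we add is to make the comparison exact at the generic point of $D$, simultaneously for all multiples of $D$. The restriction of $p^{-e}$-linear maps to $D$ is Schwede's $F$-adjunction \cite{Sch09}; see also \cite{Das15,PST23}. We need it only up to multiplication by a fixed element, and this is why the index plays no role. That such an element does not affect the $F$-signature is a principle from \cite{BST12}.

Section \ref{sec:background} fixes notation and proves three elementary lemmas. Section \ref{sec:adjunction} identifies the limit of the last slopes. The comparison of consecutive Frobenius powers is made in Section \ref{sec:generic}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:complements} explains which consequences of the theorem still require $D$ to be $\Q$-Cartier.

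\section{Degeneracy Submodules and $F$-Signature}\label{sec:background}

\subsection{Conventions}
Throughout, $(R,\m,k)$ is a Noetherian, $F$-finite, normal local domain of characteristic $p$ and dimension $d$, with fraction field $L$. We fix an effective $\Q$-divisor $\Delta$ and a prime divisor $D$ which is not a component of $\Delta$. The assumption that $K_R+\Delta+D$ is $\Q$-Cartier enters only through Section \ref{sec:adjunction}. For $e\ge0$ we write
\[
  q=p^e,\qquad \Delta_e=\lceil (q-1)\Delta\rceil .
\]
Constants named $C$ may change from one statement to the next, but never depend on $e$ or $t$.

Let $\p$ be the ideal of $D$, and let $S=\OD=R/\p$, with fraction field $\kappa$. Let $V=R_\p$, a discrete valuation ring with uniformizer $\pi$. A bar denotes reduction $V\to\kappa$. By \cite[Proposition 2.3 and Theorem 2.5]{Kun76}, $R$ is excellent, so that $\dim S=d-1$, and
\begin{equation}\label{eq:kunz}
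  r:=[\kappa:\kappa^p]=[k:k^p]\,p^{d-1}.
\end{equation}

For a Weil divisor $G$, the module $R(G)\subseteq L$ consists of $0$ and the elements $z$ with $\dv z+G\ge0$. We write $F^e_*$ for restriction of scalars along the $e$-th Frobenius. If $\phi$ is a map defined on $F^e_*M$, then $\phi\cdot z$ denotes the map $F^e_*y\mapsto\phi(F^e_*(zy))$.

\subsection{$F$-Signature}
For finite $R$-modules $M\subseteq N$, set
\begin{align*}
  I_e(N)&=\{z\in N:\phi(F^e_*z)\in\m\text{ for all }\phi\in\Hom_R(F^e_*N,R)\},\\
  \lambda_e(M,N)&=\ell_R\big(M/(M\cap I_e(N))\big).
\end{align*}
The following properties are immediate from the definitions.
\begin{enumerate}
  \item[(a)] $I_e(N)$ is a submodule containing $\m^{[q]}N$, and every $R$-linear map $N\to N'$ sends $I_e(N)$ into $I_e(N')$.
  \item[(b)] $I_e$ commutes with finite direct sums, so $\lambda_e$ is additive on direct sums of pairs.
  \item[(c)] $I_e(F_*N)=F_*I_{e+1}(N)$, so $\lambda_e(F_*M,F_*N)=[k:k^p]\,\lambda_{e+1}(M,N)$.
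\end{enumerate}

\begin{definition}[\cite{BST12,BST13}]
For an effective $\R$-divisor $B$, let
\[
  \CC^B_e=\Hom_R\big(F^e_*R(\lceil(q-1)B\rceil),R\big),\qquad
  I^B_e=R\cap I_e\big(R(\lceil(q-1)B\rceil)\big).
\]
The \emph{$F$-signature} of $(R,B)$ is $s(R,B)=\lim_{e\to\infty}\ell_R(R/I_e^B)/q^d$.
\end{definition}

\subsection{Length Estimates}
The first two lemmas will show that our error terms are supported in codimension two. The third produces those error terms.

\begin{lemma}\label{lem:compatible}
Let $0\le n\le q$, and let $G\ge(q-n)D$ be a Weil divisor. Every $R$-linear map $\phi\colon F^e_*R(G)\to R$ sends $F^e_*\p^n$ into $\p$. In particular, $\p^n\subseteq I_e(R(G))$.
\end{lemma}
\begin{proof}
We have $\p^n\subseteq\pi^qR(G)_\p$. Localizing $\phi$ at $\p$ gives $\phi(F^e_*\p^n)\subseteq\pi V\cap R=\p$.
\end{proof}

\begin{lemma}\label{lem:codim2}
For each $c\in R\setminus\p$ there is a constant $C$ such that
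\[
  \ell_R\big(R/(cR+\p^n+\m^{[q]})\big)\le C\,n\,q^{d-2}\qquad\text{for all } n\ge1,\ e\ge0.
\]
\end{lemma}
\begin{proof}
We may assume that $c\in\m$. The minimal primes of $cR$ have height one and differ from $\p$, so some $x\in\p$ lies in none of them. Extend $c,x$ to a system of parameters $c,x,y_3,\dots,y_d$. The length in question is at most
\[
  \ell_R\big(R/(c,x^n,y_3^q,\dots,y_d^q)\big)\le n\,q^{d-2}\,\ell_R\big(R/(c,x,y_3,\dots,y_d)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
Let $M\subseteq N$ and $M'\subseteq N'$ be finite $R$-submodules of the same $L$-vector space, and let $c\in R$ satisfy $cM\subseteq M'$ and $cN'\subseteq N$. If $M$ is generated by $\mu$ elements and $\mf a$ is an ideal with $\mf aM\subseteq I_e(N)$, then
\[
  \lambda_e(M,N)\le\lambda_e(M',N')+\mu\cdot\ell_R\big(R/(c^2R+\mf a)\big).
\]
\end{lemma}
\begin{proof}
By (a), multiplication by $c$ induces a map $N'/I_e(N')\to N/I_e(N)$. Hence the image of $cM'$ in $N/I_e(N)$ has length at most $\lambda_e(M',N')$. It contains the image of $c^2M$. The image of $M$ modulo the image of $c^2M$ is a quotient of $M/(c^2R+\mf a)M$.
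\end{proof}

\section{$F$-Adjunction}\label{sec:adjunction}

In this section $K_R+\Delta+D$ is $\Q$-Cartier. We compute the limit of the numbers
\[
  \sigma_e=\frac{\ell_R(R/I_e^{\Delta+D})}{q^{d-1}}.
\]

\subsection{The Different}
We first recall the duality statements that we need; see \cite{Har66}, or \cite{BS13} for an account aimed at Frobenius. The ring $R$ has a normalized dualizing complex $\omega^\bullet$ \cite[Remark 13.6]{Gab04}. Since $R$ is local, we may fix an isomorphism $F^!\omega^\bullet\cong\omega^\bullet$. Duality for finite maps then says that the functors $\Ext^j_R(-,\omega^\bullet)$ commute with $F^e_*$ on finite modules. The dual of $0\to\p\to R\to S\to0$ is
\[
  0\to\omega_R\to\omega_R(D)\xrightarrow{\ \res\ }\omega_S,
\]
and the residue map is surjective at $\p$. The $e$-th Frobenius is a morphism from the first sequence to its pushforward. Therefore its duals, the trace maps $\Tr^e$, commute with both arrows of the second sequence.

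Choose a generator $\eta$ of $\omega_R(D)_\p$, and let $\ov\eta=\res(\eta)$, a basis of $\omega_S\otimes\kappa$. Define $\Phi^e\colon F^e_*L\to L$ and $\Psi^e\colon F^e_*\kappa\to\kappa$ by
\[
  \Tr^e(F^e_*(z\eta))=\Phi^e(F^e_*z)\,\eta,\qquad \Tr^e(F^e_*(w\ov\eta))=\Psi^e(F^e_*w)\,\ov\eta .
\]
In these terms, the compatibility of trace and residue reads
\begin{equation}\label{eq:residue}
  \Phi^e(F^e_*z)\in V\quad\text{and}\quad \ov{\Phi^e(F^e_*z)}=\Psi^e(F^e_*\ov z)\qquad\text{for all } z\in V.
\end{equation}

Suppose for now that $S$ is normal, and put $K_R=\dv\eta$ and $K_S=\dv\ov\eta$. For every Weil divisor $G$, duality gives
\begin{equation}\label{eq:duality}
  \Hom_R(F^e_*R(G),R)=\{\Phi^e\cdot z: z\in R((1-q)K_R-G)\},
\end{equation}
and the same holds on $S$ with $\Psi^e$ and $K_S$.

Write $m(K_R+\Delta+D)=\dv g$ with $m\ge1$ and $g\in L$. The coefficient of $D$ in $K_R$ is $-1$, so $g$ is a unit of $V$.

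\begin{definition}[{\cite[Section 4.1]{Kol13}, \cite[Section 3.1]{PST23}}]
The \emph{different} of $\Delta$ on $D$ is the effective $\Q$-divisor
\[
  \Diff_D(\Delta)=\tfrac1m\dv_S\ov g-K_S .
\]
\end{definition}

This is the usual geometric definition: it says that the residue of the generator $\eta^m/g$ of $\omega_R^{[m]}(m\Delta+mD)$ generates $\omega_S^{[m]}(m\Diff_D(\Delta))$.

The divisor of a function is integral, so the round-ups disappear when we apply \eqref{eq:duality} to our two pairs:
\begin{equation}\label{eq:maps}
\begin{aligned}
  \CC_e^{\Delta+D}&=\{\Phi^e\cdot z: z\in L,\ z^m\in g^{q-1}R\},\\
  \CC_e^{\Diff_D(\Delta)}&=\{\Psi^e\cdot w: w\in\kappa,\ w^m\in\ov g^{\,q-1}S\}.
\end{aligned}
\end{equation}
When $m$ divides $q-1$, these modules are generated by $\Phi^e\cdot g^{(q-1)/m}$ and its reduction. So the different agrees with Schwede's $F$-different whenever the latter is defined, as was shown in \cite{Das15}.

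\subsection{Restriction to $D$}
Whether or not $S$ is normal, Lemma \ref{lem:compatible} with $n=1$ shows that each $\phi\in\CC_e^{\Delta+D}$ induces a map $\ov\phi\colon F^e_*S\to S$. Consequently $R/I_e^{\Delta+D}=S/J_e$, where
\[
  J_e=\{w\in S:\ov\phi(F^e_*w)\in\m S\text{ for all }\phi\in\CC_e^{\Delta+D}\}.
\]

\begin{lemma}\label{lem:restrict}
Suppose that $S$ is normal. Write $g=a/b$ with $a,b\in R\setminus\p$, and put $c=ab$. Then for every $e$,
\[
  \CC_e^{\Diff_D(\Delta)}\cdot\ov c\ \subseteq\ \{\ov\phi:\phi\in\CC_e^{\Delta+D}\}\ \subseteq\ \CC_e^{\Diff_D(\Delta)}.
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:maps}. If $z^m\in g^{q-1}R$, then $z\in V$ and $\ov z^{\,m}\in\ov g^{\,q-1}S$. By \eqref{eq:residue}, the map $\Phi^e\cdot z$ induces $\Psi^e\cdot\ov z$. This proves the second inclusion.

For the first, let $w^m\in\ov g^{\,q-1}S$, and write $q-1=um+v$ with $0\le v<m$. Then
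\[
  (\ov b\,w/\ov g^{\,u})^m\in\ov a^{\,v}\,\ov b^{\,m-v}S\subseteq S .
\]
Since $S$ is normal, $\ov b\,w/\ov g^{\,u}=\ov y$ for some $y\in R$. The element $z=a\,y\,g^u$ satisfies $z^m/g^{q-1}=y^ma^{m-v}b^v\in R$ and $\ov z=\ov c\,w$.
\end{proof}

\begin{proposition}\label{prop:adjunction}
We have $\lim_{e\to\infty}\sigma_e=s(\OD,\Diff_D(\Delta))$.
\end{proposition}
\begin{proof}
Suppose that $S$ is normal, and write $I=I_e^{\Diff_D(\Delta)}\subseteq S$. Lemma \ref{lem:restrict} gives $\ov cJ_e\subseteq I\subseteq J_e$. Thus $J_e/I$ lies in the kernel of multiplication by $\ov c$ on $S/I$. This kernel has the same length as the cokernel, so Lemma \ref{lem:codim2} yields
\[
  0\le\ell(S/I)-\ell(S/J_e)\le\ell\big(S/(\ov cS+I)\big)\le Cq^{d-2}.
\]
Now divide by $q^{d-1}$.

Suppose instead that $S$ is not normal, and let $\widetilde S$ be its normalization. The conductor $\mf c$ is a nonzero proper ideal of $S$. Every $S$-linear map $\psi\colon F^e_*S\to S$ sends $F^e_*\mf c$ into $\mf c$, because
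\[
  w\,\psi(F^e_*z)=\psi(F^e_*(w^qz))\in S\qquad\text{for } z\in\mf c,\ w\in\widetilde S.
\]
Hence $\mf c+\m^{[q]}S\subseteq J_e$, and $\sigma_e\le C/q$ by Lemma \ref{lem:codim2}.
\end{proof}

\begin{remark}\label{rmk:nonnormal}
If $S$ is not normal, one may define the different on $\widetilde S$ by the same formula, and \eqref{eq:maps} holds with $\widetilde S$ in place of $S$. Fix $0\ne h\in\mf c$. In the proof of Lemma \ref{lem:restrict}, the element $\ov b\,w/\ov g^{\,u}$ now lies in $\widetilde S$, so it lifts to $R$ after multiplication by $h$. Thus $\psi\cdot h\ov c$ preserves $S$ for each $\psi\in\CC_e^{\Diff_D(\Delta)}$. It follows that $\psi(F^e_*(h^2\ov c))$ lies in $\mf c$, and hence in every maximal ideal of $\widetilde S$. So at each closed point, the fixed nonzero element $h^2\ov c$ belongs to all the ideals $I_e^{\Diff_D(\Delta)}$, and the $F$-signature of $(\widetilde S,\Diff_D(\Delta))$ is $0$ there.
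\end{remark}

\section{Frobenius at the Generic Point of $D$}\label{sec:generic}

This section compares the lengths
\[
  A_e(i)=\lambda_e\big(R,R(\Delta_e+iD)\big),\qquad 0\le i\le q,
\]
for consecutive values of $e$. We say that $c\in R$ \emph{links} two $R$-submodules $M,M'$ of an $L$-vector space if $cM\subseteq M'$ and $cM'\subseteq M$. Two finite submodules with the same localization at $\p$ are linked by some $c\notin\p$. Recall that $r=[\kappa:\kappa^p]$.

\begin{lemma}\label{lem:basis}
There are an $L$-linear identification $F_*L=L^{\oplus pr}$ and an element $c_0\in R\setminus\p$ such that, for every Weil divisor $G$ and every $0\le j<p$, the element $c_0$ links
\[
  F_*R(pG+jD)\qquad\text{and}\qquad R(G)^{\oplus(p-j)r}\oplus R(G+D)^{\oplus jr}.
\]
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_r\in V$ lift a basis of $\kappa$ over $\kappa^p$. The $V$-module $F_*V$ is finite and torsion-free, hence free. The elements $F_*(\pi^hy_l)$ with $0\le h<p$ and $1\le l\le r$ form a basis of it, because they reduce to a basis of $F_*(V/\pi^pV)$. Order them by increasing $h$, and use them to identify $F_*L$ with $L^{\oplus pr}$.

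The elements $F_*(\pi^hy_l)$ with $-j\le h<p-j$ then form a basis of $F_*(\pi^{-j}V)$. Since $F_*(\pi^{h}y_l)=\pi^{-1}F_*(\pi^{h+p}y_l)$, we get
\[
  F_*(\pi^{-j}V)=V^{\oplus(p-j)r}\oplus(\pi^{-1}V)^{\oplus jr}.
\]
So for $G=0$ the two modules in the statement agree at $\p$. Choose $c_0\notin\p$ which links them for each of the $p$ values of $j$.

For general $G$, both modules are the intersections of their localizations at height one primes. At such a prime $G=\dv z$ for some $z\in L$, and the two localizations are $z^{-1}$ times those for $G=0$. Hence the same $c_0$ links them.
\end{proof}

\begin{proposition}\label{prop:step}
There is a constant $C$ such that, for all $e\ge0$, $0\le i<q$, and $0\le j<p$,
\[
  \Big|A_{e+1}(pi+j)-p^{d-1}\big((p-j)A_e(i)+jA_e(i+1)\big)\Big|\le C\,(q-i)\,q^{d-2}.
\]
\end{proposition}
\begin{proof}
Inside $F_*L=L^{\oplus pr}$, consider the pairs
\begin{align*}
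  M&=F_*R, & N&=F_*R\big(\Delta_{e+1}+(pi+j)D\big),\\
  M'&=R^{\oplus pr}, & N'&=R(\Delta_e+iD)^{\oplus(p-j)r}\oplus R(\Delta_e+(i+1)D)^{\oplus jr}.
\end{align*}
By (b), (c), and \eqref{eq:kunz}, the left side of the desired inequality equals
\[
  \big|\lambda_e(M,N)-\lambda_e(M',N')\big|\,\big/\,[k:k^p].
\]

Choose $c_1\in R\setminus\p$ with $\dv c_1\ge\lceil\Delta\rceil$, which is possible because $D$ is not a component of $\Delta$. We have
\[
  -p\lceil\Delta\rceil\le\Delta_{e+1}-p\Delta_e\le p\lceil\Delta\rceil,
\]
and $c_1$ acts on $F_*L$ as $F_*c_1^p$. So $c_1$ links $N$ with $F_*R(p(\Delta_e+iD)+jD)$. By Lemma \ref{lem:basis}, the element $c=c_0c_1$ links $N$ with $N'$, and also $M$ with $M'$. It does not lie in $\p$ and does not depend on $e$, $i$, or $j$.

Let $\mf a=\p^{q-i}+\m^{[q]}$. Lemma \ref{lem:compatible} and (a) give $\mf aM'\subseteq I_e(N')$. Lemma \ref{lem:compatible} for $e+1$, together with (c), gives $\p^{q-i}M\subseteq F_*\p^{p(q-i)}\subseteq I_e(N)$, so $\mf aM\subseteq I_e(N)$ as well. Applying Lemma \ref{lem:compare} in both directions, we obtain
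\[
  \big|\lambda_e(M,N)-\lambda_e(M',N')\big|\le\mu\cdot\ell_R\big(R/(c^2R+\p^{q-i}+\m^{[q]})\big),
\]
where $\mu$ bounds the number of generators of the fixed modules $M$ and $M'$. Lemma \ref{lem:codim2} finishes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to sum the estimates of Proposition \ref{prop:step}. This step needs no $\Q$-Cartier hypothesis of any kind.

\begin{theorem}\label{thm:general}
The numbers $\sigma_e=\ell_R(R/I_e^{\Delta+D})/q^{d-1}$ converge to a limit $\sigma$, and there is a constant $C$ such that
\[
  |s(R,\Delta+tD)-(1-t)\sigma|\le C(1-t)^2\qquad\text{for all } t\in[0,1].
\]
\end{theorem}
\begin{proof}
Let $f_e\colon[0,1]\to\R$ be the function with $f_e(i/q)=A_e(i)/q^d$ which is linear on each interval $[i/q,(i+1)/q]$. We have $A_e(q)=0$ by Lemma \ref{lem:compatible} with $n=0$, and $A_e(q-1)=q^{d-1}\sigma_e$ by definition. Therefore
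\begin{equation}\label{eq:last}
  f_e(t)=(1-t)\sigma_e\qquad\text{for } 1-1/q\le t\le1 .
\end{equation}

Let $t=(pi+j)/(pq)$ with $0\le i<q$ and $0\le j<p$. Then $q-i\le pq(1-t)$, so dividing Proposition \ref{prop:step} by $(pq)^d$ gives
\[
  |f_{e+1}(t)-f_e(t)|\le\frac{C(1-t)}{q}.
\]
This also holds at $t=1$, where both sides vanish. Between consecutive multiples of $1/(pq)$, both $f_{e+1}-f_e$ and $1-t$ are linear, so it holds on all of $[0,1]$. Summing over $e$, we see that the $f_e$ converge uniformly to a continuous function $f$, with
\begin{equation}\label{eq:sum}
  |f(t)-f_e(t)|\le\frac{2C(1-t)}{q}.
\end{equation}

Fix $t\in[0,1]$ and put $t_e=\lceil(q-1)t\rceil/q$. Then $\ell_R(R/I_e^{\Delta+tD})/q^d=f_e(t_e)$ and $t_e\to t$. Hence $s(R,\Delta+tD)=f(t)$. Combining \eqref{eq:last} and \eqref{eq:sum} gives
\begin{equation}\label{eq:quotient}
  \left|\frac{s(R,\Delta+tD)}{1-t}-\sigma_e\right|\le\frac{2C}{q}\qquad\text{for } 1-1/q\le t<1 .
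\end{equation}
Using one value of $t$ close to $1$ for two exponents $e$ and $e'$, we get $|\sigma_e-\sigma_{e'}|\le 2C/p^e+2C/p^{e'}$. So $\sigma_e$ converges to some $\sigma$, and $|\sigma_e-\sigma|\le2C/q$.

Finally, given $t\in[0,1)$, choose $e\ge0$ with $1/(pq)<1-t\le1/q$. Then \eqref{eq:quotient} gives
\[
  \left|\frac{s(R,\Delta+tD)}{1-t}-\sigma\right|\le\frac{4C}{q}\le4pC(1-t).
\]
For $t=1$ we have $s(R,\Delta+D)=f(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:adjunction}, the limit $\sigma$ in Theorem \ref{thm:general} is $s(\OD,\Diff_D(\Delta))$.
\end{proof}

\section{Complements}\label{sec:complements}

We close with two known consequences of the derivative formula. The first was proved for varieties by Das \cite{Das15}, in the language of strong $F$-regularity. The second is \cite[Corollary 1.2]{Tay19}.

\begin{corollary}\label{cor:inequality}
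Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
  \item If $s(\OD,\Diff_D(\Delta))>0$, then $s(R,\Delta)>0$.
  \item If $D$ is $\Q$-Cartier, then $s(R,\Delta)\ge s(\OD,\Diff_D(\Delta))$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the theorem gives $s(R,\Delta)\ge s(R,\Delta+tD)>0$ for $t$ slightly less than $1$. In (2), the function $t\mapsto s(R,\Delta+tD)$ is convex by \cite[Section 3]{BST13}, so it lies above its left tangent line at $t=1$. Evaluate at $t=0$.
\end{proof}

Unlike the derivative formula, the inequality in (2) can fail when $D$ is not $\Q$-Cartier.

\begin{example}
Let $R$ be the local ring at the vertex of the cone over the Segre embedding of $\mathbb P^1\times\mathbb P^2$, over a perfect field. Let $D$ be the cone over $\mathbb P^1\times\mathbb P^1$, and let $\Delta=0$. In the class group $\mathbb Z^2/\mathbb Z(1,1)$ we have $K_R=(-2,-3)$ and $D=(0,1)$, so $K_R+D$ is Cartier while $D$ is not $\Q$-Cartier. Both $\Spec R$ and $D$ are regular away from the vertex, so $\Diff_D(0)=0$. The formula for Segre products in \cite{Sin05} gives
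\[
  s(R)=\frac{11}{24}<\frac23=s(\OD).
\]
By Theorem \ref{thm:main}, the function $s(R,tD)$ has left derivative $-2/3$ at $t=1$. In particular it is not convex on $[0,1]$.
\end{example}

\end{document}
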